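\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R^\infty}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\im}{\mathrm i}
\newcommand{\Pf}{\operatorname{Pf}}

\title{Generalized Symmetries of Massless Free Fields\\ in Even Dimensions and on Rotating Black Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized symmetries of all orders are determined for conformally invariant massless free fields of any spin on Minkowski space of any even dimension $n\geq4$. The case $n=4$ is the theorem of Pohjanpelto and Anco. The classification is also carried out for Maxwell's equations and the Weyl equation on the Kerr spacetime and on generic Pleba\'nski--Demia\'nski spacetimes. There every symmetry, apart from the addition of a solution, is built from the two Killing vectors, an operator of Carter type and one chiral operator. This rests on a proof that the Killing spinors of these spacetimes, of all valences together, form a polynomial algebra on four generators.
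\end{abstract}

\section{Introduction}

A generalized symmetry of a system of differential equations is an infinitesimal transformation of its solutions that may depend on derivatives of any finite order \cite{Olver}. For the wave equations of mathematical physics such symmetries account for separation of variables and supply higher order conserved quantities. Pohjanpelto and Anco \cite{PA} found all of them for massless fields of spin $s\geq1/2$ on four-dimensional Minkowski space. They are generated by the conformal symmetries, scalings, duality rotations, and a family of chiral symmetries of order $2s$, and their leading terms are Killing spinors.

In higher dimensions, the linear symmetries have been classified for the scalar field by Eastwood \cite{Eastwood} and for the Dirac operator by Michel \cite{Michel}. For conformal fields of integer spin in even dimension, Bekaert and Grigoriev \cite{BG} constructed an algebra of linear symmetries, which for self-dual fields comes from the enveloping algebra of the conformal algebra. They argued that there are no others, noting that their argument is not a rigorous proof.

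On curved spacetimes, the classifications known to us stop at order two. First order symmetries of the massless Dirac equation were found by Benn and Kress \cite{BK}. Second order operators were classified by Kalnins, McLenaghan and Williams \cite{KMW} for Maxwell's equations, and by Andersson, B\"ackdahl and Blue \cite{ABB} for spins $1/2$ and $1$. To go further on a given spacetime one has to know its Killing spinors of every valence. For the Kerr metric, Killing tensors of low rank have been counted by computer \cite{Vollmer}, but we know of no result covering all ranks.

In this paper we extend the classification of \cite{PA} in both directions, with no restriction on the order and no assumption of linearity.

Our first result, Theorem~\ref{T:flat}, treats an arbitrary finite collection of conformal massless fields on Minkowski space of any even dimension. It lists all generalized symmetries, including those that change the helicity, and counts them order by order. It contains the classification of \cite{PA}, and it yields the statement proposed in \cite{BG} for self-dual fields, for fermions as well as bosons (Corollary~\ref{C:env}).

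Our second result, Theorem~\ref{T:BH}, lists all generalized symmetries of Maxwell's equations and of the Weyl equation on a class of spacetimes containing the rotating Kerr--Newman--(anti-)de Sitter black holes. The known operators turn out to generate everything. The main step is Theorem~\ref{T:KS}. It shows in particular that every conformal Killing tensor of the Kerr metric, of any rank, is a polynomial in the energy, the angular momentum and Carter's constant.

The reduction to Killing spinors by means of leading terms follows \cite{PA,Eastwood}. Linearity of generalized symmetries was studied for scalar equations by Shapovalov and Shirokov \cite{SS}. Continuation into the complex domain as an obstruction to first integrals is a classical idea; see \cite{Kozlov}. We do not treat the nonrotating limits of the black hole metrics, or linearized gravity on a curved background.

The paper is arranged as follows. Section~\ref{S:prelim} describes the field equations, their jets, and Killing spinors. Section~\ref{S:main} proves two general propositions and the classification on Minkowski space. Section~\ref{S:KS} determines the Killing spinors of rotating black holes, and Section~\ref{S:appl} applies the result to the Maxwell and Weyl equations.

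\section{Preliminaries}\label{S:prelim}

Let $\mathbf M$ be a connected Lorentzian spin manifold of dimension $n=2m\geq4$. Tensors and spinors are complex. A representation of $G=\operatorname{Spin}(n,\C)$ and its associated bundle are denoted by the same symbol. We write $[\gamma]$ for the irreducible representation of an even orthogonal algebra with highest weight $\gamma$, in the standard coordinates. For a helicity $h\in\frac12\mathbb Z$, with spin $s=|h|$, put
\[
V_h^k=[s+k,s,\dots,s,h]\quad(m\text{ entries}),\qquad F_h=[s,\dots,s,h]\quad(m-1\text{ entries}).
\]

A field of helicity $h$ is a section $\phi$ of $V_h^0$. If $h\neq0$, then $V^0_h$ is the Cartan component of the $2s$-th tensor power of a half-spin representation, and the field equation is
\begin{equation}\label{E:field}
\gamma^a\nabla_a\phi=0,
\end{equation}
where $\gamma^a$ acts on any one factor. Since $\C^n\otimes V_h^0$ has just two irreducible components, this says that $\nabla\phi$ lies in $V_h^1$. For $h=0$ the field equation is the conformal wave equation. For $s=1$ the field is a closed self-dual or anti-self-dual $m$-form, and for $n=4$ we recover $\nabla^{AA'}\phi_{AB\cdots C}=0$ and its conjugate. The conjugate field $\bar\phi$ has helicity $\bar h=(-1)^{m-1}h$.

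These equations are conformally invariant \cite{Fegan,Siegel}. In particular, conformal Killing vectors $\xi$ act on solutions by
\begin{equation}\label{E:Lie}
\cL_\xi\phi=\mathrm L_\xi\phi+\frac{s+m-1}{n}(\nabla_a\xi^a)\phi,
\end{equation}
where $\mathrm L_\xi$ is the spinorial Lie derivative, the sum of $\xi^a\nabla_a$ and the action of $\nabla_{[a}\xi_{b]}$. This is a representation of the Lie algebra of conformal Killing vectors.

We work throughout in one of two settings:
\begin{itemize}
\item[(I)] $\mathbf M$ is an open subset of Minkowski space, and the spins are arbitrary;
\item[(II)] $n=4$, the metric is arbitrary, and all spins are at most $1$.
\end{itemize}
Let $\phi^{(k)}$ be the projection of $\nabla^k\phi$ to $V_h^k$. In both settings the $\phi^{(k)}$ are free fiber coordinates on the infinitely prolonged solution manifold $\R$, and the total covariant derivative satisfies
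\begin{equation}\label{E:exact}
D_a\phi^{(k)}=\phi^{(k+1)}_a+\big(\text{terms linear in }\phi^{(j)},\ j<k\big).
\end{equation}
In setting (II) this is the exact set property \cite[\S\S5.10--5.11]{PR}. In setting (I) we have $\Box\phi=0$, so the tensor $\partial^k\phi\in(\C^n)^{\otimes k}\otimes V_h^0$ lies in the Cartan component with respect to each pair of factors. The Casimir operator therefore acts on it by the same scalar as on $V_h^k$, and hence $\partial^k\phi\in V_h^k$. Conversely, every element of $V_h^k$ is the $k$-th derivative of a homogeneous polynomial solution.

The linear functions on $\R$ are thus the sections of the graded bundle
\[
\cM_h=\bigoplus_{k\geq0}(V_h^k)^*.
\]
Let $p_a:(V_h^k)^*\to(V_h^{k+1})^*$ be dual to the inclusion $V_h^{k+1}\subset\C^n\otimes V_h^k$. The $p_a$ are parallel, they commute, $p^ap_a=0$, and they generate $\cM_h$ from degree zero. On sections of $\cM_h$, formula \eqref{E:exact} reads
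\begin{equation}\label{E:D}
D_a=p_a+\nabla_a+(\text{terms lowering the degree}).
\end{equation}

We next describe $\cM_h$ in momentum space. The cone $C$ of nonzero complex null vectors is homogeneous under $G$, with stabilizer $\operatorname{Spin}(n-2,\C)\ltimes U$, where $U$ is unipotent. The $U$-invariants in $[k,\nu]$ form the representation $[\nu]$ of $\operatorname{Spin}(n-2,\C)$. By Frobenius reciprocity, the regular sections of the homogeneous bundle on $C$ with fiber $[\nu]^*$ form the module
\begin{equation}\label{E:BW}
\bigoplus_{k\in|\nu_1|+\mathbb Z_{\geq0}}[k,\nu]^*,
\end{equation}
and multiplication by the coordinates $p_a$ is the Cartan product.

Let $\cE_h\subset C\times V_h^0$ be the bundle of $U$-invariants. Its fiber at $p$, isomorphic to $F_h$, consists of the polarizations of plane waves with momentum $p$. By \eqref{E:BW}, $\cM_h$ is the space of all regular sections of $\cE_h^*$. Localizing on $C$, we see that the maps $\cM_{h'}\to\cM_h$ of degree $\ell$ commuting with the $p_a$ are precisely the sections of $\operatorname{Hom}(\cE_h,\cE_{h'})$ homogeneous of degree $\ell$. Let $I(h,h')$ be the list of highest weights in $F_h\otimes F_{h'}^*$, and put $s'=|h'|$. By \eqref{E:BW} again, these maps form the space
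\begin{equation}\label{E:Sigma}
\Sigma^\ell(h,h')=\bigoplus_{\nu\in I(h,h'),\ |\nu_1|\leq k}[k,\nu]^*,\qquad k=\ell+s-s'.
\end{equation}
The shift arises because the boost that rescales $p$ has weights $s$ and $s'$ on the fibers of $\cE_h$ and $\cE_{h'}$. The space vanishes for $\ell<0$, since $\cM_{h'}$ is generated in degree zero.

A section $\kappa$ of $[k,\nu]^*$, or of a sum of such bundles, is called a \emph{Killing spinor} if
\begin{equation}\label{E:Killing}
p^a\nabla_a\kappa=0,
\end{equation}
that is, if the Cartan component of $\nabla\kappa$ vanishes. This includes conformal Killing tensors and conformal Killing forms. When $n=4$ we write $p_{AA'}=\pi_A\tilde\pi_{A'}$. Then $\kappa$ is a polynomial in $(\pi,\tilde\pi)$ of bidegree $(k+\nu,k-\nu)$, called its type, and \eqref{E:Killing} is the usual Killing spinor equation.

We need two known results. The first is the first order linear case of the prolongation theorem of Branson, \v Cap, Eastwood and Gover.

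\begin{lemma}[{\cite[\S2]{BCEG}}]\label{L:prolong}
Killing spinors with values in $[k,\nu]^*$ correspond bijectively to the parallel sections of a linear connection, constructed from the Levi-Civita connection and its curvature, on a bundle of rank $\delta(k,\nu)=\dim[k,k,\nu]$. Here $[k,k,\nu]$ is a representation of $\mathfrak{so}(n+2,\C)$. In particular, they form a space of dimension at most $\delta(k,\nu)$.
\end{lemma}

With $(\lambda_0,\dots,\lambda_m)=(k,k,\nu)+(m,m-1,\dots,0)$, Weyl's formula gives
\begin{equation}\label{E:Weyl}
\delta(k,\nu)=\prod_{0\leq i<j\leq m}\frac{\lambda_i^2-\lambda_j^2}{(m-i)^2-(m-j)^2}.
\end{equation}
The second result is the decomposition of a product of Cartan powers of half-spin representations.

\begin{lemma}[\cite{Littelmann,Okada}]\label{L:Okada}
Up to the sign of the last entry, $I(h,h)$ consists of the partitions with at most $m-1$ rows and at most $2s$ columns, all columns having even length. Likewise $I(-h,h)$ consists of the partitions with at most $m-1$ rows and exactly $2s$ columns, all columns having odd length. Each partition occurs once.
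\end{lemma}

Finally, consider complex fields $\phi_1,\dots,\phi_N$ of helicities $h_1,\dots,h_N$. Every generalized symmetry is equivalent to an evolutionary one \cite{Olver}. Its equivalence class is determined by the restriction to $\R$ of its characteristic $Q=(Q_1,\dots,Q_N)$. Thus a symmetry of order at most $\ell$ is a collection of smooth $V^0_{h_j}$-valued functions $Q_j$ of $x$, $\phi_i^{(k)}$, $\bar\phi_i^{(k)}$, $k\leq\ell$, satisfying the field equations with $D_a$ in place of $\nabla_a$. It is \emph{elementary} if $Q$ depends only on $x$. We write $\cA_\ell(h,h')$ for the space of complex linear differential operators of order at most $\ell$, restricted to $\R$, that take the equation of helicity $h$ to that of helicity $h'$ in this sense.

\section{Main results}\label{S:main}

\begin{proposition}\label{P:linear}
In settings {\rm(I)} and {\rm(II)}, the symmetries of order at most $\ell$ are exactly
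\begin{equation}\label{E:affine}
Q_j=\sum_i\big(T_{ij}\phi_i+T'_{ij}\bar\phi_i\big)+\varphi_j(x),
\end{equation}
where $T_{ij}\in\cA_\ell(h_i,h_j)$, $T'_{ij}\in\cA_\ell(\bar h_i,h_j)$, and $\varphi$ is a solution. This representation is unique.
\end{proposition}

\begin{proof}
Put $\cM=\bigoplus_i(\cM_{h_i}\oplus\cM_{\bar h_i})$. The Hessian $Q_j''$ of $Q_j$ along the fibers of $\R$ takes values in $V^0_{h_j}\otimes\cM\otimes\cM$. Suppose that it does not vanish identically, and let $H$ be its nonzero component of highest total degree $d$.

The total derivatives act linearly on the fibers. By \eqref{E:D}, the component of degree $d+1$ in $(D_aQ_j)''$ is therefore $(p_a\otimes1+1\otimes p_a)H$, and there is none of higher degree. Applying this twice, the component of degree $d+2$ in $(D^aD_aQ_j)''$ is
\[
(p^a\otimes1+1\otimes p^a)(p_a\otimes1+1\otimes p_a)H=2(p^a\otimes p_a)H.
\]
By \eqref{E:exact}, the field equation implies a wave equation whose remaining terms are algebraic and linear in the field. Since $Q_j$ satisfies it, $(D^aD_aQ_j)''$ has degree at most $d$. Hence $(p^a\otimes p_a)H=0$.

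Now $\cM\otimes\cM$ consists of regular sections of a vector bundle on the irreducible variety $C\times C$, and $p^a\otimes p_a$ acts as multiplication by the nonzero function $(p,p')\mapsto p\cdot p'$. So $H=0$, a contradiction.

Thus $Q$ is affine on the fibers. The jets of the $\phi_i$ and $\bar\phi_i$ are linearly independent, so each term in \eqref{E:affine} satisfies the determining equations separately. The converse is clear.
\end{proof}

\begin{proposition}\label{P:symbol}
In settings {\rm(I)} and {\rm(II)}, the principal symbol embeds $\cA_\ell(h,h')/\cA_{\ell-1}(h,h')$ into the space of Killing spinors with values in $\Sigma^\ell(h,h')$. Symbols multiply under composition. Consequently
\begin{equation}\label{E:bound}
\dim\cA_\ell(h,h')\leq a_\ell(h,h'):=\sum_{\nu\in I(h,h')}\ \sum_{k=|\nu_1|}^{\ell+s-s'}\delta(k,\nu).
\end{equation}
\end{proposition}

\begin{proof}
An operator $T\in\cA_\ell(h,h')$ induces a bundle map $\hat T:\cM_{h'}\to\cM_h$, which evaluates a linear function on the jet of $T\phi$. This map commutes with $D_a$ and raises the degree by at most $\ell$. Write $\hat T=T_\ell+T_{\ell-1}+\cdots$, where $T_j$ has degree $j$. By \eqref{E:D}, the two highest components of $[D_a,\hat T]=0$ are
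\[
[p_a,T_\ell]=0,\qquad \nabla_aT_\ell=T_{\ell-1}p_a-p_aT_{\ell-1}.
\]
The first equation shows that $T_\ell$ is a section of $\Sigma^\ell(h,h')$. It is the principal symbol of $T$, restricted to null momenta and to polarizations. It vanishes exactly when it vanishes in degree zero, that is, when $T\in\cA_{\ell-1}(h,h')$.

The second equation and $p^ap_a=0$ give
\[
p^a(\nabla_aT_\ell)=p^aT_{\ell-1}p_a=-(\nabla_aT_\ell)p^a.
\]
But $\nabla_aT_\ell$ commutes with every $p_b$, so both sides vanish. This is \eqref{E:Killing}. Multiplicativity is immediate, and \eqref{E:bound} follows from \eqref{E:Sigma} and Lemma~\ref{L:prolong}.
\end{proof}

We now turn to setting (I). An element $\kappa\in\Sigma^\ell(h,h')$ restricts to a map $(V^0_{h'})^*\to(V_h^\ell)^*$, and so defines a constant coefficient operator
\[
T[\kappa]\phi=\kappa\cdot\phi^{(\ell)}.
\]
Because $\kappa$ commutes with the $p_a$, the field $T[\kappa]\phi$ satisfies all the constant coefficient equations satisfied by fields of helicity $h'$. Hence $T[\kappa]\in\cA_\ell(h,h')$, and its symbol is $\kappa$.

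The complexified conformal algebra $\mathfrak c\cong\mathfrak{so}(n+2,\C)$ acts on $\cA_\ell(h,h')$ by $T\mapsto\cL_\xi T-T\cL_\xi$. The order is preserved because $\cL_\xi$ has scalar principal symbol. For $\nu\in I(h,h')$ and $k\in|\nu_1|+\mathbb Z_{\geq0}$, let $\cS_{k,\nu}$ be the $\mathfrak c$-module generated by the operators $T[\kappa]$ with $\kappa\in[k,\nu]^*$.

\begin{theorem}\label{T:flat}
Let $\mathbf M$ be a connected open subset of Minkowski space of even dimension $n\geq4$. Then $\cS_{k,\nu}$ is irreducible of dimension $\delta(k,\nu)$, and for all $h,h'$,
\begin{equation}\label{E:decomp}
\cA_\ell(h,h')=\bigoplus_{\nu\in I(h,h')}\ \bigoplus_{k=|\nu_1|}^{\ell+s-s'}\cS_{k,\nu}.
\end{equation}
Every element of $\cS_{k,\nu}$ is a linear combination of operators $\cL_{\xi_1}\cdots\cL_{\xi_q}T$ with $T\in\cS_{|\nu_1|,\nu}$ and $q=k-|\nu_1|$.

All generalized symmetries of the fields $\phi_1,\dots,\phi_N$ are given, up to equivalence, by \eqref{E:affine} and \eqref{E:decomp}. Modulo elementary symmetries, those of order at most $\ell$ form a real vector space of dimension
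\[
d_\ell=2\sum_{i,j=1}^N\big(a_\ell(h_i,h_j)+a_\ell(\bar h_i,h_j)\big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{P:symbol}, $\cA_\ell(h,h')$ is a finite-dimensional $\mathfrak c$-module, and so it is completely reducible. Choose the Borel subalgebra of $\mathfrak c$ spanned by the translations, the dilatation and a Borel subalgebra of the Lorentz algebra. The first coordinate of a weight is then minus the eigenvalue of the dilatation.

Let $\kappa$ be a highest weight vector of $[k,\nu]^*$. The operator $T[\kappa]$ has order $k-s+s'$. It commutes with translations and is a highest weight vector for the Lorentz algebra. By \eqref{E:Lie}, the dilatation acts on it with eigenvalue
\[
(s'+m-1)-(s+m-1)-(k-s+s')=-k.
\]
So $T[\kappa]$ is a highest weight vector for $\mathfrak c$, of weight $(k,k,\nu)$ up to the sign of the last entry. Hence $\cS_{k,\nu}$ is irreducible of dimension $\delta(k,\nu)$.

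These highest weight vectors are linearly independent, as their symbols show. The sum in \eqref{E:decomp} is therefore direct and has dimension $a_\ell(h,h')$. By \eqref{E:bound} it is the whole space.

The highest weight vector of $[k,\nu]^*$ is $(p\cdot e)^q$ times that of $[|\nu_1|,\nu]^*$, for a null vector $e$. So the span of the products $\cL_{\xi_1}\cdots\cL_{\xi_q}T$ contains the highest weight vector of $\cS_{k,\nu}$. This span is a $\mathfrak c$-module, and hence contains $\cS_{k,\nu}$. The remaining assertions follow from Proposition~\ref{P:linear}.
\end{proof}

By conformal invariance, the same classification holds locally on every conformally flat spacetime.

\begin{corollary}\label{C:env}
In setting {\rm(I)}, every operator in $\cA_\ell(h,h)$ is a polynomial in the $\cL_\xi$. The chiral operators, that is, those in $\cA_\ell(-h,h)$ with $h\neq0$, first occur at order $2s$. They are spanned by products of the $\cL_\xi$ with chiral operators of order $2s$.
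\end{corollary}

\begin{proof}
By Lemma~\ref{L:Okada}, $|\nu_1|=2s$ for all $\nu\in I(-h,h)$. This gives the assertions about chiral operators.

For the first assertion, identify $\mathfrak c$ with $\Lambda^2\C^{n+2}$ and take a null basis $e_a,f_a$, $0\leq a\leq m$, with $e_a\cdot f_b=\delta_{ab}$. The elements $X_{ab}=e_a\wedge e_b$ commute. We arrange that $X_{0a}$ is the translation along $e_a$, and that the $X_{ab}$ with $a,b\geq1$ are Lorentz generators. For $0\leq 2j\leq m-1$, the Pfaffian
\[
\Pf_j=\Pf(X_{ab})_{0\leq a,b\leq2j+1}
\]
is a highest weight vector in $U(\mathfrak c)$, whose weight is a column of length $2j+2$.

Let $\nu$ be a partition allowed for $I(h,h)$ by Lemma~\ref{L:Okada}, let $k\geq\nu_1$, and let $2j_1,\dots,2j_k$ be the column lengths of $\nu$, padded with zeros. Then $\Pi=\Pf_{j_1}\cdots\Pf_{j_k}$ is a highest weight vector of weight $(k,k,\nu)$. It commutes with translations, so it acts on solutions as a constant coefficient operator, homogeneous of order $k$. If all these operators are nonzero, then those with $k\leq\ell$ generate submodules of total dimension $a_\ell(h,h)$, and the assertion follows.

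Apply $\Pi$ to plane waves of momentum $f_1$. On them $X_{0a}$ acts as $\delta_{a1}$, up to a common nonzero factor. So $\Pf_j$ acts on the polarization as a nonzero multiple of $\Pf(X_{ab})_{2\leq a,b\leq2j+1}$. We may assume, after interchanging $e_m$ and $f_m$ at the outset if necessary, that the polarization space is the submodule of $(\Lambda^{\rm even}[\theta_2,\dots,\theta_m])^{\otimes2s}$ generated by $1^{\otimes2s}$, where $X_{ab}$ acts on each factor by $\theta_a\theta_b$.

For a skew matrix $z$ we have
\[
\exp\Big(\sum_{a<b}z_{ab}X_{ab}\Big)1=\sum_J\Pf(z_J)\,\theta_J,
\]
where $z_J$ runs over the principal submatrices of even size. Put $g(z)=\prod_i\Pf(z_{ab})_{2\leq a,b\leq2j_i+1}$. At most $2s$ factors differ from $1$, so $g(z)$ is one of the coordinates of $\exp(\sum z_{ab}X_{ab})1^{\otimes2s}$. The same coordinate of $g(X)1^{\otimes2s}$ is $g(\partial_z)g(z)|_{z=0}$. This is positive, because $g$ is a nonzero real polynomial. Hence $\Pi$ acts nontrivially.
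\end{proof}

\begin{remark}
For $n=4$ we have $I(h,h')=\{h-h'\}$ and
\[
\delta(k,\nu)=\tfrac1{12}(2k+3)\big((k+1)^2-\nu^2\big)\big((k+2)^2-\nu^2\big).
\]
For one field, summing over $\nu=0$ and $|\nu|=2s$ gives the dimensions in \cite[Theorem~3.2]{PA}. The pair of helicities $\pm\frac12$ gives \cite[Theorem~5.1]{PA}. For $n\geq6$, symbols that are not symmetric tensors occur even when the helicity is preserved. For example, $\cA_1(1,1)$ has dimension $1+28+35$ when $n=6$.
\end{remark}

\section{Killing spinors of rotating black holes}\label{S:KS}

From now on $n=4$. Consider a metric conformal to
\begin{equation}\label{E:metric}
\frac{\Delta(r)}{\rho^2}(dt+y^2d\psi)^2-\frac{Y(y)}{\rho^2}(dt-r^2d\psi)^2-\rho^2\Big(\frac{dr^2}{\Delta(r)}+\frac{dy^2}{Y(y)}\Big),\qquad\rho^2=r^2+y^2,
\end{equation}
on a connected open set where $\rho^2\Delta\neq0$ and $Y>0$. We assume:
\begin{itemize}
\item[(H1)] $\Delta$ is a real polynomial of degree at most four with a nonzero complex root of multiplicity at most three;
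\item[(H2)] $Y$ is real analytic and $Y(y)\not\equiv\Delta(\im y)$.
\end{itemize}
The Kerr--Newman--(anti-)de Sitter metrics have $y=a\cos\theta$ and
\[
\Delta=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+e^2,\qquad Y=(a^2-y^2)(1+\Lambda y^2/3).
\]
They satisfy (H1) and (H2) whenever $a\neq0$ and $(M,e)\neq(0,0)$, including the extremal cases. Indeed, $\Delta(0)\neq0$, $\Delta$ is nonconstant with no cubic term, and $\Delta(\im y)-Y=e^2-2\im My$. The generic Pleba\'nski--Demia\'nski metric \cite{PD}, with NUT charge and acceleration, satisfies both conditions as well. All the equations we consider are conformally invariant, so we take the metric to be \eqref{E:metric} itself.

Put $E=p_t$, $L=p_\psi$, $P=Er^2+L$ and $\tilde P=Ey^2-L$. The null cone is given by the equality of two expressions for Carter's constant \cite{Carter},
\[
K=\frac{P^2}{\Delta}-\Delta p_r^2=Yp_y^2+\frac{\tilde P^2}{Y}.
\]
For any $\Delta$ and $Y$, the metric \eqref{E:metric} has a Killing spinor $\kappa$ of type $(2,0)$, invariant under $\partial_t$ and $\partial_\psi$ \cite{WP,FKK}. In a principal spin frame $\kappa$ is a nowhere vanishing multiple of $\pi_0\pi_1$, and it can be normalized so that $\kappa\bar\kappa=K$. Products of Killing spinors, viewed as polynomials in $(\pi,\tilde\pi)$, are again Killing spinors.

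\begin{theorem}\label{T:KS}
Under {\rm(H1)} and {\rm(H2)}, the Killing spinors of all types form the polynomial algebra $\C[E,L,\kappa,\bar\kappa]$. In particular, the conformal Killing tensors form the algebra $\C[E,L,K]$.
\end{theorem}

We prepare for the proof by separating the null geodesic flow. With $u=\Delta p_r$, $v=Yp_y$ and $c=(E,L,K)$, the null cone is
\[
u^2=R(r):=P^2-K\Delta,\qquad v^2=S(y):=KY-\tilde P^2.
\]
A polynomial function on it has a unique expression
\begin{equation}\label{E:basis}
F=F_0+F_1u+F_2v+F_3uv,
\end{equation}
where the $F_i$ are polynomials in $c$ with coefficients depending on the point. Holding $c$ fixed, put $\partial_\sigma=u\partial_r+\frac12R'\partial_u$ and $\partial_\tau=v\partial_y+\frac12S'\partial_v$, and define
\[
X=\partial_\sigma-\frac P\Delta(r^2\partial_t+\partial_\psi),\qquad
\tilde X=\partial_\tau+\frac{\tilde P}Y(y^2\partial_t-\partial_\psi).
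\]
The fields $X,\tilde X,\partial_t,\partial_\psi$ commute and preserve polynomial functions, and $X,\tilde X$ raise the degree in $p$ by one. Up to reparametrization, the null geodesic flow is $X+\tilde X$. So the conformal Killing tensors are the homogeneous polynomials $F$ with $(X+\tilde X)F=0$, and each of the four fields maps conformal Killing tensors to conformal Killing tensors.

Fix a base point $x_0=(t_0,\psi_0,r_0,y_0)$ with $r_0\neq0$. The metric is holomorphic and nondegenerate on the complex domain where $y$ lies in a small disc about $y_0$ and $\Delta(r)(r^2+y^2)\neq0$. By Lemma~\ref{L:prolong}, a conformal Killing tensor is a parallel section of a connection that is holomorphic there. Radial parallel transport and the identity theorem show that it is analytic and continues along every path in this domain (compare \cite{Nomizu}). The continuation depends only on the homotopy class of the path.

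Call $c\in\C^3$ \emph{generic} if $EK\neq0$, $R$ has four distinct roots, $P$ and $\Delta$ are coprime, $R(r_0)S(y_0)\neq0$, and $L/E$ is not a product of two roots of $\Delta$. Generic values form a dense open set. For such $c$, let $\mathcal C$ be the compact elliptic curve $u^2=R(r)$, with a base point over $r_0$. Let
\[
O=\{r\in\C:\Delta(r)(r^2+y_0^2)\neq0\}.
\]

\begin{lemma}\label{L:double}
Let $\gamma$ be a loop in $\mathcal C$ at the base point, lying over $O\setminus\{R=0\}$. There is a loop $\hat\gamma$ in $\mathcal C$ whose projection is contractible in $O$, such that
\[
\oint_{\hat\gamma}g(r)\frac{dr}u=2\oint_\gamma g(r)\frac{dr}u
\]
for every rational function $g$ without poles in $O$. Every conformal Killing tensor returns to its initial germ when continued along $\hat\gamma$ with $t,\psi,y,v,c$ fixed.
\end{lemma}

\begin{proof}
Since $R$ and $\Delta$ are coprime, $R$ has a root in $O$. Let $\lambda$ be a loop at $r_0$ that runs out to this root, circles it once, and returns the same way. It is contractible in $O$, and it changes the sign of $u$. Let $\hat\gamma$ be the lift of the commutator $\gamma\lambda\gamma^{-1}\lambda^{-1}$, formed with the projection of $\gamma$. The integrals over $\lambda$ and $\lambda^{-1}$ cancel. The piece $\gamma^{-1}$ is traversed on the opposite sheet, so it contributes the same amount as $\gamma$. The last assertion holds because the projection is contractible and $u$ returns to its initial value.
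\end{proof}

\begin{lemma}\label{L:Liouville}
Let $F$ be a conformal Killing tensor with $\partial_tF=\alpha F$ and $\partial_\psi F=\beta F$, where $\alpha,\beta\in\C$. Then $F\,X^2F=(XF)^2$. If $\alpha=\beta=0$, then $F\in\C[E,L,K]$.
\end{lemma}

\begin{proof}
Fix a generic $c$, a branch of $v$, and $t=t_0$, $\psi=\psi_0$. Use the coordinates $\sigma=\int_{r_0}dr/u$ and $\tau=\int_{y_0}dy/v$. Then $r(\sigma)$ is an elliptic function, and $y(\tau)$ is holomorphic on a small disc $|\tau|<\epsilon$. Put
\[
\chi=(\alpha r^2+\beta)\frac P\Delta,\qquad\tilde\chi=(\alpha y^2-\beta)\frac{\tilde P}Y,\qquad
f=F\exp\Big(-\int_0^\sigma\chi\,d\sigma+\int_0^\tau\tilde\chi\,d\tau\Big).
\]
The equation $(X+\tilde X)F=0$ says that $(\partial_\sigma+\partial_\tau)f=0$. So $f$ is a holomorphic germ in the single variable $z=\sigma-\tau$. Its $j$-th derivative is $X^jF$ times the same exponential.

We claim that $f$ is entire. Call $(\sigma,\tau)\in\C\times\{|\tau|<\epsilon\}$ singular if $r=\infty$ or $\Delta(r)(r^2+y^2)=0$. The singular set is closed, and $f$ continues along every path avoiding it. On each slice $\sigma-\tau=z$ the singular points are isolated. Otherwise $r=\pm\im y$ identically on the slice, so that $u^2=-v^2$. This reads
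\[
\tilde P^2-K\Delta(\pm\im y)=\tilde P^2-KY(y).
\]
Since $K\neq0$ and both $\Delta$ and $Y$ are real, this contradicts (H2).

Now take any path in the $z$-plane starting at $0$. By compactness, it can be cut into finitely many pieces, each of which lifts with constant $\tau$ to a path avoiding the singular set. Successive lifts can be joined within a slice, because a disc with a discrete set removed is connected. The germ $f$ does not change along these connecting paths. Thus $f$ continues along every path in $\C$, and the monodromy theorem proves the claim.

Let $\gamma$ be as in Lemma~\ref{L:double} and put $\omega=\oint_\gamma dr/u$. Continuing along $\hat\gamma$ gives
\[
f(z+2\omega)=\exp\Big(-2\oint_\gamma\chi\,\frac{dr}u\Big)f(z).
\]
As $\gamma$ varies, $\omega$ runs through the period lattice of $\mathcal C$. If $f\neq0$, then $f'/f$ is an elliptic function all of whose poles have positive residues. It therefore has no poles and is constant. So $ff''=(f')^2$ in every case. If $\alpha=\beta=0$, then $f$ is itself elliptic and entire, and hence constant. Letting $c$ vary, we obtain $F\,X^2F=(XF)^2$, and $XF=0$ when $\alpha=\beta=0$, first on an open set and then everywhere by analyticity.

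In the latter case $\partial_\sigma F=\partial_\tau F=0$. Substituting \eqref{E:basis}, we find that $F_0$, $RF_1^2$ and $RF_3^2$ are independent of $r$, and that $F_0$ and $SF_2^2$ are independent of $y$. For all $c$ near $(1,-r_0^2,0)$, the polynomial $R$ is nonzero and has a root close to $r_0$. Hence $F_1=F_3=0$. For all $c$ near $(1,y_0^2,0)$, the function $S$ is nonzero and has a root close to $y_0$. Hence $F_2=0$. Thus $F=F_0\in\C[E,L,K]$.
\end{proof}

\begin{lemma}\label{L:eigen}
If $F\neq0$ in Lemma~\ref{L:Liouville}, then $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
Choose $x_0$ so that $F$ does not vanish identically on the null cone at $x_0$, and put $\mu=XF/F$. By Lemma~\ref{L:Liouville}, $X\mu=0$, so $\mu^jF=X^jF$ is polynomial for every $j$. The null cone is a normal variety, and so $\mu$ is polynomial at all points near $x_0$. It has degree one and is annihilated by $X+\tilde X$, $\partial_t$ and $\partial_\psi$. Lemma~\ref{L:Liouville}, applied near $x_0$, gives $\mu=\mu_1E+\mu_2L$ with constant $\mu_1,\mu_2$. Thus
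\[
\partial_\sigma F=(\mu+\chi)F.
\]

Take a small circle about $r_0$. Let $E=1$ and $L=-\varrho^2$, with $\varrho$ near $r_0$, and let $K$ be near $0$. On the circle, $u=P(1-K\Delta/P^2)^{1/2}$ is single-valued, and therefore so is $F$. For a dense set of $(\varrho,K)$, $F$ does not vanish at the initial point of the circle. For these values
\[
J=\frac1{2\pi\im}\oint(\mu+\chi)\frac{dr}u
\]
is an integer. By continuity, $J$ is independent of $\varrho$ and $K$.

Now $P=r^2-\varrho^2$ and $1/u=1/P+K\Delta/(2P^3)+O(K^2)$. At $K=0$ we get $J=(\mu_1-\mu_2\varrho^2)/(2\varrho)$, which is constant only if $\mu=0$. The coefficient of $K$ in $J$ is then
\[
\frac12\operatorname*{Res}_{r=\varrho}\frac{\alpha r^2+\beta}{(r^2-\varrho^2)^2}=\frac{\alpha\varrho^2-\beta}{8\varrho^3}.
\]
This must vanish for all $\varrho$ near $r_0$, so $\alpha=\beta=0$.
\end{proof}

\begin{lemma}\label{L:exact}
Let $c$ be generic and let $\alpha,\beta,\mu\in\C$. If $\big(\mu+(\alpha r^2+\beta)P/\Delta\big)dr/u$ is the differential of a meromorphic function on $\mathcal C$, then $\alpha=\beta=0$.
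\end{lemma}

\begin{proof}
The primitive may be taken odd in $u$, so it is $g(r)u$ with $g$ rational. Then
\begin{equation}\label{E:prim}
Rg'+\tfrac12R'g=\mu+(\alpha r^2+\beta)P/\Delta.
\end{equation}
The function $gu$ is regular at the finite points where $\Delta\neq0$, and hence so is $g$. At a root of $\Delta$ of multiplicity $j$, $g$ has a pole of order at most $j-1$. Thus $g=N/\Delta$, where the polynomial $N$ vanishes at every root of $\Delta$.

If $g$ has degree $d\neq-2$ at infinity, the left side of \eqref{E:prim} has degree $d+3$. The right side has degree at most $4-\deg\Delta$. So either $d=-2$ or $d\leq1-\deg\Delta$, and in both cases $N=n_0+n_1r+n_2r^2$.

The function $q=\frac12N\Delta'/\Delta-N'$ is a polynomial of degree at most one. Multiplying \eqref{E:prim} by $\Delta$ and inserting $R=P^2-K\Delta$, we obtain
\[
P\big(P'N-PN'-2qP-\alpha r^2-\beta\big)=(\mu-Kq)\Delta.
\]
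The quadratic $P$ is coprime to $\Delta$, so it divides $\mu-Kq$. Hence $q=\mu/K$ is constant, and
\begin{equation}\label{E:last}
2qP+\alpha r^2+\beta=P'N-PN'=2(En_0-Ln_2)r+n_1(Er^2-L).
\end{equation}
The left side is even in $r$, so $En_0=Ln_2$.

Let $r_1\neq0$ be the root of $\Delta$ given by (H1). Suppose that $n_2\neq0$. The coefficient of $r$ in $q$ is $(\frac12\deg\Delta-2)n_2$, so $\deg\Delta=4$. Then $\Delta$ has a root $r_2\neq r_1$, and $r_1r_2=n_0/n_2=L/E$. This is excluded for generic $c$.

Thus $n_2=n_0=0$, and $N(r_1)=0$ gives $N=0$. Then $q=0$, and \eqref{E:last} gives $\alpha=\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:KS}]
The commuting operators $\partial_t$ and $\partial_\psi$ act on the finite-dimensional space of conformal Killing tensors of a given rank. By Lemma~\ref{L:eigen} they are nilpotent. By Lemma~\ref{L:Liouville} their joint kernel lies in $\C[E,L,K]$.

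Suppose that they do not both vanish. Then there is an $F$ for which $\alpha=\partial_tF$ and $\beta=\partial_\psi F$ lie in $\C[E,L,K]$ and are not both zero. The conformal Killing tensor $\mu=XF$ is annihilated by $\partial_t$ and $\partial_\psi$, so it also lies in $\C[E,L,K]$. Choose a generic $c$ at which $(\alpha,\beta)\neq(0,0)$. With $t,\psi,y,v,c$ fixed, we have
\[
dF=\big(\mu+(\alpha r^2+\beta)P/\Delta\big)\frac{dr}u.
\]
By Lemma~\ref{L:double}, the integral of this differential over every loop $\gamma$ considered there is zero. These loops generate the homology of $\mathcal C$ with the poles removed. The differential is therefore exact on $\mathcal C$, contrary to Lemma~\ref{L:exact}. This proves the assertion about conformal Killing tensors.

Next let $F$ be a Killing spinor of type $(k+2j,k)$ with $j\geq0$. Then $F\bar\kappa^j=f_0(E,L,K)$ for a polynomial $f_0$. The hyperplanes $\pi_0=0$ and $\tilde\pi_{0'}=0$ each map onto one of the four planes $u=\pm P$, $v=\pm\im\tilde P$ that make up the locus $K=0$. On each of these planes, $E$ and $L$ are coordinates.

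Suppose that $F\bar\kappa^{j-i}=\kappa^if_i(E,L,K)$ with $i<j$. Restricting to $\tilde\pi_{0'}=0$ gives $f_i(E,L,0)=0$. So $f_i=Kf_{i+1}$, and we may cancel one factor $\bar\kappa$. By induction, $F=\kappa^jf_j(E,L,K)$.

If $F\neq0$ has type $(k+j,k)$ with $j$ odd, the preceding case gives $F^2=\kappa^jK^if(E,L,K)$ with $f(E,L,0)\not\equiv0$. Then $F^2$ vanishes to order $i+j$ along $\pi_0=0$ and to order $i$ along $\tilde\pi_{0'}=0$. These orders cannot both be even, so no such $F$ exists. The remaining types follow by conjugation.

Finally, a relation among $E,L,\kappa,\bar\kappa$ of fixed type is a power of $\kappa$ or $\bar\kappa$ times a relation among $E,L,K$. By \eqref{E:basis} there is no such relation.
\end{proof}

\section{Applications to Maxwell's equations and the Weyl equation}\label{S:appl}

We keep the assumptions of Section~\ref{S:KS} and consider one field with $s=\frac12$ or $s=1$, written with unprimed indices. Write $\cL_t$ and $\cL_\psi$ for the operators \eqref{E:Lie} of the two Killing vectors. Their symbols are $E$ and $L$. The Killing spinor $\kappa$ gives two further operators, $\cK\in\cA_2(s,s)$ and $\cW\in\cA_{2s}(s,-s)$, which are known and which we now recall. We write $\overline\cW$ for the complex conjugate operator.

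For the Weyl equation $\nabla^{AA'}\phi_A=0$, the operator
\[
(\cW\phi)_{A'}=\kappa^{AB}\nabla_{AA'}\phi_B+\tfrac23(\nabla_{AA'}\kappa^{AB})\phi_B
\]
takes solutions to solutions of the conjugate equation \cite{BK}. Its symbol is $\kappa$. We put $\cK=\overline\cW\cW$.

For Maxwell's equations $\nabla^{AA'}\phi_{AB}=0$, let $\Theta_{AB}=-2\kappa_{(A}{}^C\phi_{B)C}$ and
\begin{align*}
\mathsf a_{AA'}&=\bar\kappa_{A'}{}^{B'}\nabla_{BB'}\Theta_A{}^B-\tfrac13\Theta_A{}^B\nabla_{BB'}\bar\kappa_{A'}{}^{B'},\\
\mathsf b_{AA'}&=\kappa_A{}^B\nabla_{CA'}\Theta_B{}^C+\tfrac13\Theta_A{}^B\nabla_{CA'}\kappa_B{}^C.
\end{align*}
Andersson, B\"ackdahl and Blue \cite[\S1]{ABB} show that, for any Killing spinor of type $(2,0)$, the fields
\[
(\cK\phi)_{AB}=\nabla_{(B}{}^{A'}\mathsf a_{A)A'},\qquad(\cW\phi)_{A'B'}=\nabla^B{}_{(A'}\mathsf b_{|B|B')}
\]
solve Maxwell's equations and their conjugate, respectively. To find the symbols, replace $\phi_{AB}$ by $\pi_A\pi_B$ and $\nabla_{AA'}$ by $\pi_A\tilde\pi_{A'}$ in the leading terms. Then $\nabla_{BB'}\Theta_A{}^B$ becomes $\pm\kappa\,\pi_A\tilde\pi_{B'}$. So $\cK\phi$ and $\cW\phi$ become $\pm\kappa\bar\kappa\,\pi_A\pi_B$ and $\pm\kappa^2\tilde\pi_{A'}\tilde\pi_{B'}$.

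For both spins, therefore, the symbols of $\cK$ and $\cW$ are nonzero constant multiples of $K$ and $\kappa^{2s}$. The operators $\cL_t$, $\cL_\psi$ and $\cK$ commute, because the metric and $\kappa$ are invariant under the Killing vectors.

\begin{theorem}\label{T:BH}
Let the metric be conformal to \eqref{E:metric} and satisfy {\rm(H1)} and {\rm(H2)}. Every generalized symmetry of the Weyl equation $(s=\frac12)$ or of Maxwell's equations $(s=1)$ is equivalent to exactly one symmetry with characteristic
\[
Q=f(\cL_t,\cL_\psi,\cK)\,\phi+g(\cL_t,\cL_\psi,\cK)\,\overline{\cW\phi}+\varphi(x),
\]
where $f$ and $g$ are complex polynomials and $\varphi$ is a solution. Modulo elementary symmetries, those of order at most $\ell$ form a real vector space of dimension
\[
d_\ell=2b_\ell+2b_{\ell-2s},
\]
where $b_\ell=\lfloor(\ell+2)(\ell+4)(2\ell+3)/24\rfloor$ for $\ell\geq0$ and $b_\ell=0$ for $\ell<0$.
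\end{theorem}

\begin{proof}
By Proposition~\ref{P:linear}, it suffices to find $\cA_\ell(s,s)$ and $\cA_\ell(-s,s)$. By Proposition~\ref{P:symbol}, the symbols of their elements are Killing spinors of types $(\ell,\ell)$ and $(\ell-2s,\ell+2s)$. By Theorem~\ref{T:KS}, these two spaces of Killing spinors have the bases
\[
E^iL^jK^k\quad(i+j+2k=\ell),\qquad E^iL^jK^k\bar\kappa^{2s}\quad(i+j+2k=\ell-2s).
\]
Up to nonzero constants, these are the symbols of $\cL_t^i\cL_\psi^j\cK^k$ and $\cL_t^i\cL_\psi^j\cK^k\overline\cW$. Subtracting a combination of these operators lowers the order. By induction on $\ell$, they form bases of the two operator spaces. The number of triples of nonnegative integers with $i+j+2k\leq\ell$ is $b_\ell$.
\end{proof}

\begin{remark}
Theorem~\ref{T:BH} shows that the complex linear, helicity preserving symmetries form the commutative polynomial algebra $\C[\cL_t,\cL_\psi,\cK]$. In particular, for Maxwell's equations the fourth order operator $\overline\cW\cW$ is a polynomial in $\cL_t$, $\cL_\psi$ and $\cK$. The number $d_\ell$ grows like $\ell^3/3$ on these spacetimes, compared with $\ell^6/9$ on four-dimensional Minkowski space.
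\end{remark}

\end{document}
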